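# Rigorous insulator phases of Bose–Fermi mixtures with intraspecies next-neighbor interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a chain of hardcore bosons and two-color fermions with next-neighbor repulsion within each species. Three insulators of this model, the immiscible, mixed and spin-selective charge density waves, are known from numerical work. We prove that all three density plateaus exist in the thermodynamic limit at large but finite on-site repulsion. We obtain their gaps asymptotically, either exactly or between upper and lower bounds. We also find a fourth insulator, on the line $3\rho_B+\rho_F=2$, whose gap reaches $3(2-\sqrt2)$ times the hopping. Finally, we show that at infinite on-site repulsion the mixed plateau is gapped although its proposed order parameter vanishes. The proofs need no spectral gap.

## 1 Introduction

Bose–Fermi mixtures in optical lattices and semiconductor bilayers support insulators that involve both species at once [2,3]. With on-site interactions alone, the one-dimensional mixture has mixed and spin-selective Mott insulators [4,5].

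Gómez-Lozada, Franco and Silva-Valencia [1] added intraspecies next-neighbor repulsion. Using the density matrix renormalization group (DMRG) at $U_{FF}=4$ and $U_{BF}=6$, they found three further plateaus: the immiscible (ICDW), mixed (MCDW) and spin-selective (SSCDW) charge density waves. We keep these names for the plateaus.

Bosonization describes related density lockings [6,7], and doping-dependent plateaus are known in other chains [8]. Rigorous results are harder to obtain, because the plateaus coexist with gapless modes. The standard stability theorems assume finitely many classical ground states [9]. Grover recently proved the Mott gap of the strongly repulsive Hubbard model without such an assumption [10]. That gap is already present at zero hopping. The MCDW and SSCDW gaps are instead produced by the hopping, and we know of no earlier proof of them.

Our results are summarized below, with $x_+=\max(x,0)$ and the hopping set to one. The last line is a new resonant cluster insulator (RCI).

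| Plateau | Line | Couplings | Gap at strong on-site repulsion |
|---|---|---|---|
| ICDW | $\rho_B=1/2$ | $2V_F+V_B>1$ | $2[V_F+V_B-(1-V_F)_+]$ |
| MCDW | $\rho_B=\rho_F$ | $V_F+V_B>0$ | at least $\gamma(V_F)+\gamma(V_B)$, see Eq. (8) |
| SSCDW | $\rho_B=\rho_\sigma$ | $V_F>1$ | $2/U_{FF}$ for the majority color, otherwise of order $1/U_{FF}$ |
| RCI | $3\rho_B+\rho_F=2$ | $V_F<1\le 2V_F+V_B$ | positive, and exact for $V_F=0$ |

Section 2 introduces the model and a criterion for plateaus. Section 3 treats the four insulators for fermionic repulsion, allowing bosonic repulsion as well. Section 4 contains the results specific to bosonic repulsion, and Sec. 5 concludes. Three lemmas are proved in the appendices.

## 2 Model

### 2.1 Hamiltonian and bosonic gap

On an open chain of $L$ sites,

$$
H=T+\sum_j\left(U_{FF}\,n_j^\uparrow n_j^\downarrow+U_{BF}\,n_j^Bn_j^F+V_F\,n_j^Fn_{j+1}^F+V_B\,n_j^Bn_{j+1}^B\right).\tag{1}
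$$

Here $n^F=n^\uparrow+n^\downarrow$, and $T$ is nearest-neighbor hopping with amplitude $-1$ for all species. The couplings $V_F,V_B\ge0$ are called $V_{FF},V_{BB}$ in Ref. [1]. By a Jordan–Wigner transformation we treat all three species as hardcore bosons.

Joining two chains costs a bounded energy. Hence the ground-state energy per site has a convex limit $e(\rho_B,\rho_\uparrow,\rho_\downarrow)$, and every finite chain has energy at least $Le-O(1)$. The bosonic gap is the width of the plateau in the $\rho_B$–$\mu_B$ curve,

$$
\Delta_B=\partial^+_{\rho_B}e-\partial^-_{\rho_B}e .
$$

We assume $0<\rho_\downarrow\le\rho_\uparrow$. All limits of couplings are taken **after** the thermodynamic limit. A positive limit therefore gives a plateau at all sufficiently large finite couplings.

The constants $c,C>0$ are independent of the system size and of the couplings sent to infinity. We write $\langle X\rangle_\phi=\langle\phi|X|\phi\rangle$ and, in the occupation basis,

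$$
[X]_\phi=\sum_{\omega,\omega'}|X_{\omega\omega'}|\,|\phi_\omega|\,|\phi_{\omega'}| .
$$

Hopping terms will often be bounded with

$$
2|\phi_\omega||\phi_{\omega'}|\le s|\phi_\omega|^2+s^{-1}|\phi_{\omega'}|^2,\qquad s>0.\tag{2}
$$

### 2.2 Cells

A *cell* consists of the site of one boson and all following sites before the next boson. Its *type* $\xi=(\ell,N_\uparrow,N_\downarrow)$ lists its length and fermion numbers, and $N=N_\uparrow+N_\downarrow$. The boson's site carries $d$ fermions. The other $n=\ell-1$ sites form the *segment*, which has $v$ vacancies and $D$ doublons.

Fix the number $M$ of bosons, pin the first one at the left end, and let the length and fermion numbers vary. The Hilbert space is then a tensor product of $M$ cells. For an affine function

$$
A(\xi)=\mu_B-P\ell+\mu_\uparrow N_\uparrow+\mu_\downarrow N_\downarrow
$$

define

$$
K=\sum_{k=1}^M\,[h_k-A(\xi_k)]+\sum_{k=1}^{M-1}W_k .
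$$

The operator $h$ contains the Hamiltonian of the isolated segment, the on-site terms of the boson's site, and $V_B\mathbf 1[\ell=1]$. The operator $W_k$ contains the hops of boson $k+1$, together with the fermionic hopping and $V_F$ terms on the two bonds at its site. In each sector, $K+\sum_kA(\xi_k)$ differs from $H$ only at the ends of the chain.

A boson hop between fermion-free sites has a vacancy in both configurations. Every other term of $W_k$ has $d_{k+1}\ge1$ in at least one of them. Equation (2) thus gives, for $s\ge1$,

$$
[W_k]_\phi\le C\langle v_k+v_{k+1}+s\,d_{k+1}+s^{-1}\rangle_\phi .\tag{3}
$$

The vacancy terms are not needed for hops that transfer fermions between cells.

The energy per boson $\mathcal E=e/\rho_B$ is a convex function of the mean type $\bar\xi=(1,\rho_\uparrow,\rho_\downarrow)/\rho_B$. We say that $A$ *supports* $\mathcal E$ at $\bar\xi$ if $A\le\mathcal E$ everywhere, with equality at $\bar\xi$. The values of $\mu_B$ among supporting functions fill an interval of length $\Delta_B$.

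### 2.3 Criteria for a plateau

Fix an affine subspace $\mathcal A$ of types and an affine map $q$ that vanishes exactly on it. Put $z_k=\sum_{j\le k}q(\xi_j)$, and let $W_k'$ be the part of $W_k$ that changes $z_k$. No other term of $K$ changes $z_k$.

**Lemma 1.** *Suppose that for all large $M$ the operator $K$ has a lowest eigenvalue $E$. Suppose that $G=K-E$ satisfies, for some $\kappa>0$ and every $k$:*

- **(A)** *$\langle G\rangle_\phi\ge\kappa\|\phi\|^2$ whenever $\phi$ is supported on $q(\xi_k)\neq0$;*
- **(B)** *$[W_k']_\phi\le2^{-17}\langle G+\kappa\rangle_\phi$ for all $\phi$.*

*Then every ground state has $z_M=0$. If also $A\le\mathcal E$ on $\mathcal A$, then $A\le\mathcal E$ everywhere.*

The proof is in Appendix A. When the cells are weakly coupled, (A) and (B) follow from properties of a single cell.

Let $R$ be $h-A(\xi)$ restricted to $d=0$, and put $U'=U_{BF}-\max_\sigma\mu_\sigma$. Let $\mathcal C$ be a finite list of types with affine span $\mathcal A$.

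**Proposition 2.** *Let $\bar\xi=\sum_iw_i\xi^{(i)}$ be a convex combination of all types in $\mathcal C$, with $w_i>0$. Suppose that along a sequence of couplings, with an energy scale $\lambda>0$:*

- **(C1)** *$R\ge c\lambda\ell\,\mathbf 1[\xi\notin\mathcal C]-o(\lambda)$, and the lowest eigenvalue of $R$ in each type of $\mathcal C$ is $o(\lambda)$;*
- **(C2)** *$v\le o(1)(R+\lambda)$;*
- **(C3)** *$U'\ge\lambda$ and $\lambda U'\to\infty$.*

*Then some function supporting $\mathcal E$ at $\bar\xi$ has coefficients within $o(\lambda)$ of those of $A$.*

*Conversely, every supporting function at $\bar\xi$ equals $A+o(\lambda)$ on $\mathcal C$. In each type it is at most the lowest energy of $h$ at $d=0$.*

*Proof.* Set $Y=h-A+\lambda$. The hypotheses give

$$
Y\ge(1-o(1))\lambda,\qquad \lambda\ell\le CY,\qquad v\le o(1)Y,\qquad U'd\le Y .
$$

They also give $Y\ge(1+c')\lambda$ on types outside $\mathcal A$, for some $c'>0$. Taking $s=\sqrt{U'/\lambda}$ in Eq. (3) yields

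$$
[W_k]_\phi\le o(1)\langle Y_k+Y_{k+1}\rangle_\phi .\tag{4}
$$

Hence $K$ has a ground state, $K\ge-o(\lambda)M$, and $\mathcal E-A\ge-o(\lambda)$ everywhere.

In a product of cells of one type with $d=0$, every $W_k$ has zero expectation. So $\mathcal E(\xi)$ is at most the lowest energy of such a cell. In particular, $\mathcal E-A\le o(\lambda)$ on $\mathcal C$.

Let $A'$ support the restriction of $\mathcal E$ to $\mathcal A$ at $\bar\xi$. Each number $(A'-A)(\xi^{(i)})$ is at most $o(\lambda)$, while their weighted mean is at least $-o(\lambda)$. All of them are therefore $o(\lambda)$. This proves the converse part.

Extend $A'-A$ to an affine function with coefficients $o(\lambda)$, and replace $A$ by $A'$. This changes $Y$ by $o(1)Y$, so the bounds above persist.

Given a normalized $\phi$, choose $k$ that maximizes $\langle Y_k\rangle_\phi$. Trace out that cell and replace it by a lowest state of $Y$. The resulting state has energy at least $E$, so Eq. (4) gives

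$$
\max_k\langle Y_k\rangle_\phi\le(1+o(1))\,(\langle G\rangle_\phi+\lambda).
$$

This proves (A) with $\kappa=c'\lambda/2$. Together with Eq. (4) it proves (B). Lemma 1 completes the proof. ∎

To use the proposition, we vary $A$ while keeping it fixed on $\mathcal A$. The range in which (C1)–(C3) hold bounds $\Delta_B$ from below. Requiring $R\ge-o(\lambda)$ on a few *test cells* bounds it from above.

## 3 Fermionic next-neighbor interactions

In this section $V_F$ and $V_B$ are fixed.

### 3.1 Half bosonic filling ($\rho_B=1/2$)

Write $U=U_{FF}$, and for fixed $a,\nu$ take

$$
A=(U-\nu)(N-n)+(V_F-a)(n-1),\qquad \mu_B=U-2V_F+2a-\nu .\tag{5}
$$

Since $N-n=D-v$, a segment with $n\ge1$ has

$$
R=T+Uv+\sum_{j=1}^{n-1}\left[V_F(n_j^Fn_{j+1}^F-1)+a\right]+\nu(D-v).\tag{6}
$$

For $n=0$ we have $R=V_F+V_B-a$.

Compressing Eq. (6) to $v=0$ gives

$$
R_n=\sum_{j=1}^{n-1}B_j(a)+\nu D .\tag{7}
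$$

Doublon hopping preserves the order of the remaining spins, so the doublons behave as spinless particles. The bond operator $B_j(a)$ has eigenvalue $a$ with no doublon, $a+V_F\mp1$ with one, and $a+3V_F$ with two.

**Lemma 3.** *Suppose $a<V_F+V_B$. Suppose that $R_n$ has lowest eigenvalue zero in each type of $\mathcal C$, and that $R_n\ge cn$ in all other types with $n\ge1$. Then (C1)–(C3) hold with $\lambda=1$ as $U\to\infty$ and $U_{BF}-U\to\infty$.*

*Proof.* By Eq. (2), the hops that move, create or destroy a vacancy sum to at least $-Uv/4-Cn/U$. Without these hops, the vacancies are fixed walls. A run of $n'$ sites between walls contributes at least $cn'-C$, and each wall contributes at least $3U/4-C$. Thus, for large $U$ and a smaller $c$,

$$
R\ge c\ell\,\mathbf 1[\xi\notin\mathcal C]+Uv/4-C/U .
$$

Vacancy-free trial states give the upper bound needed in (C1). Finally, $U'=U_{BF}-U+\nu$. ∎

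**Theorem 4 (ICDW).** *Let $\rho_B=1/2$, $\rho_F>1/2$, $\rho_\uparrow<1/2$ and $2V_F+V_B>1$. As $U_{FF}\to\infty$ and $U_{BF}-U_{FF}\to\infty$,*

$$
\Delta_B\to2\,[V_F+V_B-(1-V_F)_+].
$$

*Proof.* Let $\mathcal C$ consist of the one-site segments $\uparrow$, $\downarrow$ and $\uparrow\downarrow$. Their weights $1-2\rho_\downarrow$, $1-2\rho_\uparrow$ and $2\rho_F-1$ are positive.

Take $\nu=0$ and $(1-V_F)_+<a<V_F+V_B$. Every $B_j(a)$ is then strictly positive, so Lemma 3 applies.

The test cells with $n=0$, $(n,D)=(2,0)$ and $(n,D)=(2,1)$ give $a\le V_F+V_B$, $a\ge0$ and $a\ge1-V_F$. The interval of $a$ is therefore exact, and Eq. (5) gives the result. ∎

The limiting gap opens at $V_F=1/2$ for purely fermionic repulsion, and at $V_B=1$ for purely bosonic repulsion.

### 3.2 Equal fillings ($\rho_B=\rho_F$)

Here vacancies are abundant and the cells are strongly coupled. Proposition 2 does not apply, so we use Lemma 1 directly.

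If multiple occupancy is forbidden, the particles move as free spinless fermions. Their ordered labels $B,\uparrow,\downarrow$ form a conserved *word*. This is the squeezed-space picture of Ogata and Shiba [11], applied to the $t$–$J_z$ chain in Ref. [12]. At finite on-site repulsion the word is not conserved, and this is the difficulty we must overcome.

Free fermions at density $x$ have energy $e_0(x)=-(2/\pi)\sin\pi x$. For $0<k<\pi$, call

$$
\mu=-2\cos k,\qquad P=\tfrac2\pi(\sin k-k\cos k)
$$

a *free pair*. For $p$ free fermions on an open chain of $L$ sites, $T-\mu p+PL\ge0$, as one sees by joining copies of the chain. For each $p$, the choice $L=\lceil\pi p/k\rceil$ makes the lowest eigenvalue $O(1)$.

Let $(\mu_0,P_0)$ be the free pair with $k=2\pi\rho$, and define

$$
\gamma(V,P)=\frac{VP^2}{16+P^2+VP},\qquad \gamma(V)=\gamma(V,P_0).\tag{8}
$$

**Theorem 5 (MCDW).** *Let $\rho_B=\rho_F=\rho<1/2$ and $V_F+V_B>0$. As $U=\min(U_{FF},U_{BF})\to\infty$,*

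$$
\gamma(V_F)+\gamma(V_B)\le\liminf\Delta_B\le\limsup\Delta_B\le P_0\left(\mathbf 1[V_F>0]+\mathbf 1[V_B>0]\right).
$$

Thus any positive repulsion opens the plateau at large enough $U$. The two bounds merge as the nonzero $V$'s grow. For purely fermionic repulsion their common limit is

$$
P_0=\tfrac2\pi\left(\sin2\pi\rho-2\pi\rho\cos2\pi\rho\right).
$$

We first bound the cost of one repulsive pair. The limit $V=\infty$, where the pair simply excludes one site, is the familiar mapping of Ref. [13].

**Lemma 6.** *In an ensemble of variable length, let $g\ge0$ count the vacancies between two given consecutive particles. Suppose that $K'$ is bounded below and involves $g$ only through the term $Pg$ and the hops of these two particles. Then adding $V\mathbf 1[g=0]$ raises the bottom of the spectrum by at least $\gamma(V,P)$.*

*Proof.* Shift $K'$ so that its spectrum starts at zero. Deleting one vacancy identifies the compression of $K'$ to $g\ge1$ with $K'+P$. The block between $g=0$ and $g\ge1$ has norm at most $2$.

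Let $x$ and $y$ be the norms of the components of $\phi$ with $g=0$ and $g\ge1$. Then $\langle K'\rangle_\phi$ is at least $Py^2-4xy$, and it is also nonnegative. It is therefore at least $\theta(Py^2-4xy)$ for any $\theta\in[0,1]$.

Put $\gamma=\gamma(V,P)\le\min(V,P)$ and $\theta=2\gamma/(P+\gamma)$. The inequality

$$
Vx^2+\theta(Py^2-4xy)\ge\gamma(x^2+y^2)
$$

then follows from $(V-\gamma)(P^2-\gamma^2)\ge16\gamma$. This holds because

$$
(V-\gamma)(P-\gamma)P\ge VP^2-\gamma(VP+P^2)=16\gamma .\qquad∎
$$

*Proof of Theorem 5.* Take $q=N-1$.

**Step 1: chemical potentials.** By Eq. (2) with $s=\sqrt U$, hops involving a multiply occupied site can be absorbed into the on-site repulsion, at a cost $C/\sqrt U$ per site. The remaining hops describe free fermions between walls. Hence

$$
e\ge e_0(\rho_B+\rho_F)-o(1).\tag{9}
$$

On $\mathcal A=\{N=1\}$, words that alternate bosons and fermions give the matching upper bound. So $\mathcal E\to\ell e_0(2/\ell)$ on $\mathcal A$ for $\ell>2$. This limit is differentiable, so the supporting functions of $\mathcal E|_{\mathcal A}$ at $\bar\xi$ converge to its tangent $2\mu_0-P_0\ell$.

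Fix $b\in(-\gamma(V_B),\gamma(V_F))$. We may extend such a supporting function to

$$
A=\mu_B-P\ell+\sum_\sigma(\mu+b_\sigma)N_\sigma ,
$$

where $(\mu,P)$ is a free pair and

$$
(\mu,P)\to(\mu_0,P_0),\qquad b_\sigma\to b,\qquad\mu_B\to\mu_0-b .
$$

The lower bound of the theorem follows once we verify (A) and (B) for every such $b$.

**Step 2: local bounds and (B).** Choose a free pair with $P'<P_0$ so close to $(\mu_0,P_0)$ that $\gamma(V_F,P')+\mu'>\mu_0+b$.

Treat the doublons of a segment as walls, as in Step 1. Consider a piece of length $\ell'$ between walls, and apply Lemma 6 at $(\mu',P')$ to each consecutive pair of its fermions. Its contribution to $h-A$ is then at least $(P-P')\ell'-C$.

Let $u$ count the multiply occupied sites of the cell. We obtain

$$
h-A\ge c\ell+Uu/2-C .
$$

Each $W_k$ is bounded, so $K$ has a ground state. Replacing cell $k$ by a bare boson gives, for normalized $\phi$,

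$$
\langle\ell_k+Uu_k\rangle_\phi\le C(\langle G\rangle_\phi+1).\tag{10}
$$

The operator $W_k'$ transfers fermions. Equation (3) without its vacancy terms therefore gives

$$
[W_k']_\phi\le CU^{-1/2}(\langle G\rangle_\phi+1).
$$

This proves (B) for any fixed $\kappa$ and large $U$.

**Step 3: proof of (A).** Let $\phi$ be normalized and supported on $q(\xi_k)\ne0$. We may assume $\langle G\rangle_\phi\le1$.

Choose a block of $m$ consecutive cells containing cell $k$. Its *end bosons* are its first boson and the boson that follows it. At the right end of the chain, the wall plays the role of a pinned boson. Let $\Pi$ project onto configurations with no multiple occupancy between the end bosons, inclusive.

By Eq. (10), $\|(1-\Pi)\phi\|^2\le Cm/U$, and the mean length of the block is at most $Cm$. A configuration in the range of $\Pi$ is joined to the complement by at most $C$ hops per site of the block. A configuration in the complement is joined to the range by at most $C$ hops, since a specified multiply occupied site must lose a particle. Cauchy–Schwarz and $G\ge0$ now give

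$$
\langle G\rangle_{\Pi\phi}\le\langle G\rangle_\phi+Cm/\sqrt U .\tag{11}
$$

The operator $\Pi K\Pi$ conserves the word $w$ of the block. Write $q_j=q(\xi_j)$ for its cells. The word has

$$
p=2m-1+\sum_jq_j
$$

particles strictly between the end bosons. It has $\sum_j(q_j)_+$ consecutive fermion pairs and $\sum_j(-q_j)_+$ consecutive boson pairs. Up to a constant independent of $w$, the restriction of $\Pi K\Pi$ to this word is

$$
K_w=K^{(p)}+(\text{contact terms of these pairs})-\sum_\sigma b_\sigma N_\sigma(w).
$$

Here $K^{(p)}$ describes $p$ free spinless fermions at $(\mu,P)$ between the end bosons, together with the unchanged exterior. Let $F(p)$ be the bottom of its spectrum. Appendix B proves the following.

**Lemma 7.** *$F(p+1)-F(p)\to0$ as $p\to\infty$, uniformly in $M$, in the block, and in large $U$.*

An alternating word has no contact terms. It supplies the variational bound $E\le F(2m-1)-bm+o(1)m$, with the same constant omitted. Put

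$$
\kappa_0=\min\{\gamma(V_F)-b,\ \gamma(V_B)+b\}>0 .
$$

Fix $m$ so that $|F(p+1)-F(p)|\le\kappa_0/4$ for all $p\ge m-1$. Applying Lemma 6 to the contact terms one at a time gives

$$
K_w-E\ge\left(\tfrac34\kappa_0-o(1)\right)\sum_j|q_j|-o(1)\,m .
$$

Every word in $\Pi\phi$ has $\sum_j|q_j|\ge1$. With Eq. (11), this proves (A) with $\kappa=\min(\kappa_0/2,1)$ for large $U$.

**Step 4: upper bound.** At bosonic density $\rho-\delta$, use a word with no consecutive bosons and a density $\delta$ of consecutive fermion pairs. If $V_F>0$, freeze one vacancy inside each such pair. This gives

$$
e\le(1-\delta)\,e_0\!\left(\frac{2\rho-\delta}{1-\delta}\right)=e_0(2\rho)+\delta(P_0-\mu_0)+O(\delta^2).
$$

If $V_F=0$, no vacancy is needed and the term $P_0$ is absent. The argument at density $\rho+\delta$ is symmetric. Use Eq. (9) and convexity, and let $U\to\infty$ and then $\delta\to0$. ∎

Reference [1] characterizes this plateau by an order parameter $\mathcal O^{\rm MCDW}$, the product of the Fourier amplitudes per site of the two density profiles. The gap does not imply such order.

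**Proposition 8.** *Let $U_{FF}=U_{BF}=\infty$, $V_F>0$ and $\rho<1/2$. Then $\Delta_B\ge\gamma(V_F)+\gamma(V_B)$. Nevertheless, for ground states with $N_B=N_F-1$, the filling used in Ref. [1], $\mathcal O^{\rm MCDW}\to0$ as $L\to\infty$.*

*Proof.* The gap bound follows by applying Lemma 6 to all like pairs in the whole chain, since alternating words attain $e_0$.

The free ground state is strictly positive in the occupation basis, so any fermion pair in the word raises the energy. Every ground state is thus the free Slater determinant with the word $FBF\cdots BF$ and some spin state.

Let $\mathcal N_j$ count the particles on sites $1,\dots,j$. Then

$$
n_j^B-n_j^F=\tfrac12\left[(-1)^{\mathcal N_j}-(-1)^{\mathcal N_{j-1}}\right].
$$

Let $\Gamma_{xy}$ be the one-body density matrix, and let $\zeta_i$ be the eigenvalues of its restriction to these sites. We have

$$
|\langle(-1)^{\mathcal N_j}\rangle|=\prod_i|1-2\zeta_i|\le\exp\Big(-2\sum_i\zeta_i(1-\zeta_i)\Big)=\exp\Big(-2\sum_{x\le j<y}\Gamma_{xy}^2\Big).
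$$

For $\epsilon L\le x\le(1-\epsilon)L$ and fixed $r$, $\Gamma_{x,x+r}$ converges uniformly to $\sin(2\pi\rho r)/(\pi r)$, and $\Gamma_{xx}\to2\rho$. Since $\sum_r\sin^2(2\pi\rho r)/r$ diverges, the parity expectation tends to zero in the bulk. Both profiles therefore converge to $\rho$ there, and their modulation amplitudes per site vanish. ∎

### 3.3 Spin-selective fillings ($\rho_B=\rho_\sigma$)

**Theorem 9 (SSCDW).** *Let $V_F>1$, $\rho_B+\rho_F>1$ and $\rho_\uparrow<1/2$. Let $U_{FF}\to\infty$ and $U_{BF}/U_{FF}\to\infty$. There is an absolute constant $c_0>0$ such that:*

1. *If $\rho_B=\rho_\uparrow>\rho_\downarrow$, then $U_{FF}\Delta_B\to2$.*
2. *If $\rho_B=\rho_\downarrow<\rho_\uparrow$, all limit points of $U_{FF}\Delta_B$ lie in $[4c_0,\ 4-2\sqrt3]$.*
3. *If $\rho_B=\rho_\uparrow=\rho_\downarrow$, all limit points of $U_{FF}\Delta_B$ lie in $[2+4c_0,\ 6-2\sqrt3]$.*

The mechanism is superexchange within the segments. Let $\mathcal P_j$ be the singlet projector on bond $j$. Let $E(n,r)$ be the lowest eigenvalue of $-\sum_{j<n}\mathcal P_j$ for $n$ spins, of which $r$ point down. Appendix C proves the following.

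**Lemma 10.** *The quantity $\varrho(n,r)=E(n,r)+(n-1+r)/2$ vanishes for $(n,r)=(1,0),(2,1),(3,1)$. In all other cases $\varrho(n,r)\ge c_0n$.*

Call these three segments $\uparrow$, $\mathsf S$ and $\mathsf T$, and call the one-site doublon $\mathsf D$.

*Proof of Theorem 9.* Write $U=U_{FF}$ and $\lambda=J=4/U$. Take Eq. (5) with $a=\nu=0$, and subtract $J\Phi$ from $A$, where

$$
\Phi=\tfrac12(N-1+N_\downarrow)-(N-n)+x(N_\uparrow-1)+y(N_\downarrow-1).
$$

Then $\mu_B=\text{const}+J(x+y)$, the cell $\mathsf D$ has $R=0$, and (C3) holds.

**Step 1: a bound uniform in the segment length.** We claim that for $n\ge2$ and large $U$,

$$
R-J\Phi\ge\tfrac12(V_F-1)D+\sqrt U\,v-J(1+o(1))\sum_j\mathcal P_j ,\tag{12}
$$

where $\mathcal P_j$ vanishes unless both sites are singly occupied.

In Eq. (6), the $V_F$ terms and the hops that conserve $D$ sum to at least $(V_F-1)D-Cv$.

For neighboring sites $i,j$, let $F_{ij}$ be the hop that turns two singly occupied sites into a vacancy at $i$ and a doublon at $j$. Then $F_{ij}^\dagger F_{ij}$ is twice the singlet projector of the bond. With $\Pi_{ij}$ the projector onto the final occupations, completing a square gives

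$$
-(F_{ij}+F_{ij}^\dagger)\ge-s\,\Pi_{ij}-F_{ij}^\dagger F_{ij}/s .
$$

We choose $s$ according to the other neighbor of $i$.

- If that neighbor is absent or is not a doublon, take $s=U_1=U-2\sqrt U$. Each vacancy is counted at most once, so these terms sum to at least $-U_1v-(4/U_1)\sum_j\mathcal P_j$.
- If it is a doublon, take $s=8/(V_F-1)$. These terms sum to at least $-2sv-4D/s$.

Adding the remaining term $Uv$ proves Eq. (12).

**Step 2: the lowest cells.** In units of $J$, a singly occupied segment has the leading energy

$$
\varrho_{x,y}(n,r)=\varrho(n,r)+x(n-r-1)+y(r-1).
$$

- For $y=0$ and $0<x<1/2$, this equals $(1-2x)\varrho+2x[E(n,r)+n-1]$. The bracket is nonnegative, and equals $1/2$ for $\mathsf T$. The only zeros are $\uparrow$ and $\mathsf S$.
- For $x=0$ and $-c_0<y<0$, the only zeros are $\mathsf S$ and $\mathsf T$.
- For a strict convex combination of these two choices, the only zero is $\mathsf S$. Such combinations realize every value of $x+y$ in $(-c_0,1/2)$.

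In each case Lemma 10 gives $\varrho_{x,y}\ge cn$ away from the zeros. Let $\mathcal C$ consist of the zeros and $\mathsf D$.

On the right side of Eq. (12), doublons and vacancies are fixed walls. After adding $J\Phi$, a run of $n'$ spins contributes at least $J(cn'-C)$, and the cost of a wall is much larger than $J$. The cell with $n=0$ has energy $V_F+V_B+O(J)$, and the cells with $n=1$ are explicit. Therefore

$$
R\ge cJ\ell\,\mathbf 1[\xi\notin\mathcal C]+\tfrac12\sqrt U\,v-o(J).
$$

For any fixed $n$, ordinary second-order perturbation theory gives singly occupied states with $R=J\varrho_{x,y}+o(J)$. Thus (C1) and (C2) hold.

**Step 3: weights and test cells.** The weight of $\mathsf D$ is $(\rho_B+\rho_F-1)/\rho_B$, and that of $\mathsf S$ is $(1-2\rho_\uparrow)/\rho_B$. In cases 1 and 2 the third type has weight $(\rho_\uparrow-\rho_\downarrow)/\rho_B$. All are positive, so Proposition 2 gives the lower bounds.

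The test cells $\downarrow$, $\mathsf T$ and $\uparrow$ give $x\le1/2$, $x\ge0$ and $y\le0$. The four-site singlet has $E(4,2)=-(3+\sqrt3)/2$ and gives $x+y\ge-(1-\sqrt3/2)$. These are the upper bounds. ∎

For comparison, the DMRG gaps of Ref. [1] at $V_F=1$ correspond to $U_{FF}\Delta_B=2.16$, $0.44$ and $2.24$ in the three cases. They follow the same pattern, although their couplings are not covered by the theorem.

### 3.4 A further insulator ($3\rho_B+\rho_F=2$)

For $V_F<1$, a doublon lowers its energy by resonating between two sites. This produces a plateau absent from the phase diagram of Ref. [1]. Its segments hold either one fermion on one site or three fermions on two sites. The corresponding densities are

$$
3\rho_B+\rho_F=2,\qquad \tfrac13<\rho_B<\tfrac12,\qquad\rho_\uparrow-\rho_\downarrow<\rho_B .\tag{13}
$$

**Theorem 11 (RCI).** *Assume Eq. (13) and $V_F<1\le2V_F+V_B$. As $U_{FF}\to\infty$ and $U_{BF}-U_{FF}\to\infty$, we have $\liminf\Delta_B>0$.*

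*Proof.* Take $\mathcal C=\{(2,1,0),(2,0,1),(3,2,1),(3,1,2)\}$. Equation (13) places $\bar\xi$ in the interior of this parallelogram.

Set $a=1-V_F-\nu$. Then $\mu_B=\text{const}-3\nu$, and

$$
R_n=\sum_jB_j(1-V_F)+\nu(D-n+1).
$$

Each bond operator is nonnegative. Its kernel, in the doublon variables, is the symmetric one-doublon state. Two adjacent bonds have no common kernel, because a site cannot be maximally entangled with both of its neighbors. Hence $R_n\ge cn$ for $n\ge3$ and all sufficiently small $\nu\ge0$.

For $n\le2$, the types in $\mathcal C$ have lowest energy zero. The other types have energies

$$
2V_F+V_B-1+\nu,\qquad\nu,\qquad1-V_F-\nu,\qquad1+2V_F+\nu .
$$

All are positive for small $\nu>0$. Lemma 3 and Proposition 2 therefore apply on an interval of $\nu$. ∎

With purely fermionic repulsion, this covers $1/2\le V_F<1$.

## 4 Bosonic next-neighbor interactions

Theorems 4, 5 and 11 include the case $V_F=0$. There the RCI gap can be found exactly.

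**Theorem 12.** *Assume Eq. (13), $V_F=0$ and $V_B>\sqrt2-1$. As $U_{FF}\to\infty$ and $U_{BF}-U_{FF}\to\infty$,*

$$
\Delta_B\to3\left[2-\sqrt2-(1-V_B)_+\right].
$$

*Proof.* The doublons are now free fermions. Let $\nu_*=2-\sqrt2$, and let $\varepsilon_i\in[-2,2]$ be the eigenvalues of the adjacency matrix of the $n$-site path. At $\nu=\nu_*$, the lowest eigenvalue of $R_n$ is

$$
(\sqrt2-1)(n-1)-\sum_i(\varepsilon_i-\nu_*)_+ .\tag{14}
$$

Set $\beta=(3\sqrt2-4)/8$ and $\alpha=\sqrt2-1+2\beta$. Then $\alpha>4\beta>0$, and

$$
\alpha x^2-\beta x^4-x+\nu_*=\beta(x-\sqrt2)^2(2-x)(x+2+2\sqrt2).
$$

It follows that $(|x|-\nu_*)_+\le\alpha x^2-\beta x^4$ on $[-2,2]$.

The spectrum is symmetric. For $n\ge2$, counting closed walks gives $\sum\varepsilon_i^2=2n-2$ and $\sum\varepsilon_i^4=6n-10$. Expression (14) is therefore at least $\beta(n-3)$, which is nonnegative for $n\ge3$.

Interpolating linearly with $\nu=0$ gives $R_n\ge cn$ for $n\ge3$ and $0<\nu<\nu_*$. Together with the short cells in the proof of Theorem 11, this shows that Lemma 3 applies for $(1-V_B)_+<\nu<\nu_*$.

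The test cells $n=0$, $(n,D)=(1,1)$ and $(n,D)=(3,1)$ give $\nu\ge1-V_B$, $\nu\ge0$ and $\nu\le\nu_*$. The interval is exact, and $\mu_B=\text{const}-3\nu$. ∎

The RCI line crosses the balanced SSCDW line at $(\rho_F,\rho_B)=(4/5,2/5)$. This is the density at which Ref. [1] displays the SSCDW for bosonic repulsion. A plateau at that point alone cannot distinguish the two insulators.

Bosonic repulsion also extends the ICDW to low fermionic density.

**Proposition 13.** *Let $\rho_B=1/2$, $\rho_F<1/2$ and $V_F$ be fixed. If $V_B\to\infty$ with $U_{FF},U_{BF}\ge V_B$, then $\Delta_B/V_B\to2$.*

*Proof.* Take $\lambda=V_B$ and $A=-xV_B(\ell-2)$ with $0<x<1$. Let $\mathcal C$ consist of the one-site segments that are empty or singly occupied.

The cell $\ell=1$ has $R=(1-x)V_B$, and the doublon has $R=U_{FF}$. For $\ell\ge3$ we have $R\ge(xV_B-2)(\ell-2)$. Since $v\le\ell$, conditions (C1)–(C3) hold.

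The fermion-free test cells $\ell=1,3$ give $0\le x\le1$, and $\mu_B=2xV_B$. ∎

## 5 Conclusions

The ICDW, MCDW and SSCDW plateaus of the extended Bose–Fermi Hubbard chain exist in the thermodynamic limit at finite couplings. The results hold along whole density lines and allow spin imbalance. The MCDW gap comes from the pressure of the underlying Fermi gas, and the SSCDW gap from superexchange. Doublon resonance produces a fourth insulator on the line $3\rho_B+\rho_F=2$.

These are strong-coupling theorems. The required on-site repulsions depend on the densities and on $V_F,V_B$, and we have not estimated them. In particular, we do not prove the existence of the plateaus at $U_{FF}=4$, $U_{BF}=6$. The absence of density order in Proposition 8 is proved only at infinite on-site repulsion. Extending it to finite repulsion, and following the RCI to moderate couplings, remain open.

## Appendix A: Localization of a charge

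We prove Lemma 1 by locating a charged cell through successively finer measurements. The tool is the IMS localization formula [14]. For real functions $\chi_J$ of the configuration with $\sum_J\chi_J^2=1$ on the support of $\phi$, it reads

$$
\sum_J\langle G\rangle_{\chi_J\phi}-\langle G\rangle_\phi=-\tfrac12\sum_{\omega,\omega'}\bar\phi_\omega G_{\omega\omega'}\phi_{\omega'}\,\|\chi(\omega)-\chi(\omega')\|^2 .\tag{15}
$$

Suppose a sector of fixed length and particle numbers, with $z_M\neq0$, contains a ground state. We work in that sector.

Put $s_k=\mathbf 1[z_k\ne0]$, extended by $0$ for $k\le0$ and by $1$ for $k\ge M$. A jump $s_{k-1}\ne s_k$ implies $q(\xi_k)\ne0$. Only $W_k'$ can change $s_k$.

For an integer interval $I$, let $a_I$ be the mean of $s_k$ over $I$. For $r\ge16$ put

$$
\tau_r=\sum_{i\ge r}2^{-i/4}<\tfrac12 .
$$

Let $\Omega_r$ be the infimum of $\langle G+\kappa\rangle_\phi$ over intervals $I$ of length $2^r$ and normalized $\phi$ supported on $|a_I-\frac12|\le\tau_r$. For large $r$, an interval centered at zero imposes no restriction, so $\Omega_r=\kappa$.

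Let $\phi$ be admissible at level $r+1$ with interval $I$. Put $n=2^r$ and $\epsilon=\tau_r-\tau_{r+1}=n^{-1/4}$. For the $n+1$ subintervals $J\subset I$ of length $n$, define

$$
\theta_J=\left(\tau_r-|a_J-\tfrac12|\right)_+,\qquad\chi=\theta/\|\theta\| .
$$

The mean $a_I$ is the average of the means over the two halves of $I$, and shifting $J$ by one step changes $a_J$ by at most $1/n$. So some $J$ has $|a_J-a_I|\le1/n$. Its shifts by at most $\epsilon n/4$ steps have $\theta_J\ge\epsilon/2$. Hence $\|\theta\|^2\ge\epsilon^3n/16$ on the support of $\phi$.

Changing one $s_k$ changes $\theta$ by at most $\sqrt{n+1}/n$ in norm. Therefore

$$
\|\chi(\omega)-\chi(\omega')\|^2\le\frac{128}{\epsilon^3n^2}.
$$

Only the $2n$ indices $k\in I$ contribute, and every nonzero $\chi_J\phi$ is admissible at level $r$ after normalization. With $\eta=2^{-17}$, Eq. (15) and (B) give

$$
\Omega_r\le\left(1+128\,\eta\,2^{-r/4}\right)\Omega_{r+1}.
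$$

Thus $\Omega_{16}\le e^{64\eta}\kappa$.

At level $16$, the sequence $s_k$ is not constant on $I$. Apply Eq. (15) once more, with $\chi_k$ the indicator that the first jump in $I$ is at $k$. Conditions (A) and (B) give

$$
2\kappa\le(1+2^{16}\eta)\,\Omega_{16}\le\tfrac32e^{64\eta}\kappa ,
$$

a contradiction. So every ground state has $z_M=0$.

The mean type of a ground state then lies in $\mathcal A$. If $A\le\mathcal E$ there, the finite-chain bound of Sec. 2.1 gives $E\ge-O(1)$, uniformly in $M$. Every other sector has energy at least $E$. Dividing by $M$ and letting $M\to\infty$ gives $\mathcal E\ge A$ everywhere. ∎

## Appendix B: Adding a particle to a block

We prove Lemma 7. Removing the hops of the two end bosons changes $K^{(p)}$ by an operator of norm at most $4$, and decouples the interior from the exterior. Because $(\mu,P)$ is a free pair, the lowest interior energy is $O(1)$. Hence

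$$
|F(p)-F(p')|\le C\quad\text{for all }p,p'.\tag{16}
$$

Fix $s_0=(2-|\mu_0|)/2$. For $|s|\le s_0$, choose $k$ with $-2\cos k=\mu+s$. For large $p$, choose a normalized function $\psi$ supported in $[3,p-3]$ with $\|\psi(\cdot+1)-\psi\|\le C/p$.

Let $X_1<X_2$ be the positions of the end bosons. On the interior Fock space define

$$
\mathcal U=c(f)+c^\dagger(f),\qquad f(x)=e^{ikx}\psi(x-X_1).
$$

This operator is unitary on the subspace $X_2-X_1\ge p+1$, which contains the whole $p$-particle sector. It maps that sector into the sectors $p\pm1$.

Compress $\bigoplus_{p'}(K^{(p')}-sp')$ to this subspace. Its commutator with $\mathcal U$ has norm at most $C/p$, for the following reasons.

- The interior hopping contributes at most a constant times $\|(T-\mu-s)f\|\le C/p$, with $T$ acting on one particle.
- A hop of $X_1$ shifts the envelope by one site and contributes at most $C/p$.
- All other terms commute with $\mathcal U$, since $f$ vanishes next to both end bosons.

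Applying $\mathcal U$ to approximate minimizers gives

$$
\min\{F(p+1)-s,\ F(p-1)+s\}\le F(p)+C/p .\tag{17}
$$

Let $\delta_p$ be $F(p+1)-F(p)$ truncated to $[-s_0,s_0]$. Then

$$
\delta_p\le\delta_{p-1}+2C/p ,
$$

since otherwise $s=(\delta_p+\delta_{p-1})/2$ would violate Eq. (17).

Fix $0<\delta<s_0$. If $\delta_p<-\delta$, the next $c\delta p$ increments of $F$ are below $-\delta/2$. If $\delta_p>\delta$, the preceding $c\delta p$ increments exceed $\delta/2$. For large $p$, either case contradicts Eq. (16). ∎

## Appendix C: Open Heisenberg segments

We prove Lemma 10. The weaker inequality $\varrho\ge0$ is the path case of the token-graph bound of Bakshi, Basu, Kothari and Li [15]. We need strictness proportional to $n$, which we derive directly.

The cases $n\le3$ follow from $E(2,1)=-1$, $E(3,1)=E(3,2)=-3/2$, and zero energy for fully polarized segments. Let $n\ge4$.

A multiplet of spin $n/2-r'$ occurs in the sector $r$ only if $r'\le r$. Its highest-weight states have the standard valence-bond basis: $r'$ noncrossing singlet arcs, with unpaired up spins outside all arcs.

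With the usual sign convention, $2\mathcal P_j$ acts on this basis as a Temperley–Lieb generator [16]. It gives a factor $2$ if $(j,j+1)$ is an arc, and $0$ if both spins are unpaired. Otherwise it reconnects the pattern, with coefficient $1$, so that $(j,j+1)$ becomes an arc.

Thus $2\sum_j\mathcal P_j$ is a nonnegative matrix. Its column sum at a pattern is

$$
n-1+r'-f,
$$

where $f$ counts the arcs longer than one bond and the bonds with two unpaired spins. Let $\Lambda$ be its largest eigenvalue. Write $()$ for a one-bond arc and $|$ for an unpaired spin.

**Strictness.** The moves $()()\to(())$ and $|()|\to||()$ increase $f$. For $n\ge4$, every pattern with $f=0$ contains $()()$ or $|()|$, except $()|()$, which moves to $()()|$. So a pattern with $f>0$ can be reached from every pattern. Some power of the matrix divided by $n-1+r'$ then has all column sums below one. Hence $\Lambda<n-1+r'$.

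**Growth with $n$.** Mark the ends of long arcs and the members of adjacent unpaired pairs. There are at most $2f$ marked sites.

A move can lower $f$ only if it touches a marked site. There are at most $4f$ such moves, and each lowers $f$ by at most $3$. Any eight consecutive unmarked sites contain $()()$ or $|()|$, so at least $\lfloor n/8\rfloor-2f$ moves increase $f$.

Conjugate the matrix by the weights $e^{-f/20}$. Its column sums become at most

$$
n-1+r'-f+4f\,(e^{3/20}-1)-(1-e^{-1/20})\left(\lfloor n/8\rfloor-2f\right).
$$

The total coefficient of $f$ is negative. Therefore

$$
\Lambda\le n-1+r'-(1-e^{-1/20})\lfloor n/8\rfloor .
$$

Combining this with strictness for $4\le n\le7$ gives $\varrho(n,r)\ge c_0n$. ∎
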